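\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\varepsilon}
\newcommand{\nb}{{\mathcal B}}
\newcommand{\rem}{{\mathcal R}}
\newcommand{\ei}{\mathrm{Ei}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\eqref}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assume}[theorem]{Assumptions}
\newtheorem{adef}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Ramanujan's approximations and the link between a Taylor series and the sum of its reciprocals}
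\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Sullivan proved that the coefficients in Ramanujan's approximations to $e^n$ and $\ei(n)$ agree up to an alternating sign, and asked for other examples. We show that his theorem is one case of a duality between a Taylor series and the series formed from the reciprocals of its terms. When the ratios of the Taylor coefficients have an expansion of power type, we determine exactly when the sign rule holds, under a growth condition on the Borel transform that is shown to be best possible. A second form of the duality covers ratios that grow more slowly or more quickly than every power.
\end{abstract}

\section{Introduction}

Entries 48 and 49 in Chapter 12 of Ramanujan's second notebook concern the numbers $n^k/k!$ and their reciprocals; see \cite[pp.~181--184]{Ber89}. If $\theta_n$ and $\Psi_n$ are defined by
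\begin{equation}\label{ram}
\sum_{k=0}^{n-1}\frac{n^k}{k!}+\frac{n^n}{n!}\theta_n=\frac{e^n}2,\qquad
\sum_{k=0}^{n-1}\frac{k!}{n^k}+\frac{n!}{n^n}\Psi_n=\frac{n\,\ei(n)}{e^n},
\end{equation}
then they have asymptotic expansions
\begin{equation}\label{exps}
\theta_n\sim\sum_{r\ge0}\frac{\rho_r}{n^r},\qquad \Psi_n\sim\sum_{r\ge0}\frac{\psi_r}{n^r}\qquad(n\to\infty),
\end{equation}
which begin $\frac13+\frac4{135n}-\frac8{2835n^2}$ and $-\frac13+\frac4{135n}+\frac8{2835n^2}$. O'Sullivan conjectured in \cite{OSra}, and proved in \cite[Thm.~1.1]{OS}, that
\begin{equation}\label{link}
\psi_r=(-1)^{r+1}\rho_r\qquad\text{for all }r\ge0.
\end{equation}
The two proofs in \cite{OS}, of which the second is due to a referee, rest on special properties of the solutions of $Ue^{1-U}=e^{-t}$. It is asked in \cite[Sect.~8]{OS} whether other Taylor series are linked in this way to the sums of their reciprocals.

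To make the question precise, let $m_0,m_1,\dots$ be positive numbers and put
\[
E(x):=\sum_{k\ge0}\frac{x^k}{m_k},\qquad x_n:=\frac{m_n}{m_{n-1}}.
\]
At $x=x_n$ the terms with indices $n-1$ and $n$ are equal. Given a sum $F(x)$ of the divergent series $\sum m_k/x^k$, define $\theta_n$ and $\Psi_n$ from now on by
\begin{equation}\label{gen}
\sum_{k=0}^{n-1}\frac{x_n^k}{m_k}+\frac{x_n^n}{m_n}\theta_n=\frac{E(x_n)}2,\qquad
\sum_{k=0}^{n-1}\frac{m_k}{x_n^k}+\frac{m_n}{x_n^n}\Psi_n=F(x_n).
\end{equation}

Suppose first that, for some real $\alpha>0$, there is an asymptotic expansion
\begin{equation}\label{pow}
\log x_n\sim\alpha\log(\alpha n)+\frac{b_1}n+\frac{b_2}{n^2}+\frac{b_3}{n^3}+\cdots.
\end{equation}
The constant term is only a normalization, since replacing $m_k$ by $c^km_k$ just rescales $x$. The Borel transform
\[
\nb(t):=\sum_{k\ge0}\frac{m_k}{\G(\alpha k+1)}t^{\alpha k}
\]
converges for $|t|<1$, and Borel summation requires us to pass its singularity at $t=1$. Call the sequence \emph{tame} if, for some $\omega\in(0,\pi/2)$, $r_0\in(0,1/2)$ and $C>0$, the function $\nb$ continues holomorphically to the sector
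\[
\Sigma:=\{t:\ 0<|t-1|\le r_0,\ \omega\le\arg(t-1)\le\pi\}
\]
and satisfies
\begin{equation}\label{tame}
\nb(t)\ll\exp\left(\frac{C}{|t-1|}\log\frac1{|t-1|}\right)\qquad(t\in\Sigma).
\end{equation}
This allows poles, algebraic and logarithmic branch points, and essential singularities such as that of $e^{1/(t-1)}$. We take
\begin{equation}\label{borel}
F(x):=\Re\left(z\int_0^\tau e^{-zt}\nb(t)\,dt\right),\qquad z:=x^{1/\alpha},
\end{equation}
along a path in $[0,1)\cup\Sigma$ ending at any fixed $\tau$ with $\Re\tau>1$. The choice of $\tau$ changes $\Psi_n$ by an exponentially small amount. The same is true if the path is a ray to infinity just above the real axis, when $\nb$ continues along it with at most exponential growth. This last choice is the usual average of the two lateral Borel sums. For $m_k=k!$ it gives $F(x)=xe^{-x}\ei(x)$, and \e{gen} becomes \e{ram}.

\begin{theorem}\label{main}
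For every tame sequence satisfying \e{pow}, the expansions \e{exps} exist. Their coefficients are universal polynomials in $\Q[\alpha^{\pm1},b_1,\dots,b_r]$, and
\begin{equation}\label{dual}
\psi_r(\alpha;b_1,b_2,b_3,b_4,\dots)=(-1)^{r+1}\rho_r(\alpha;-b_1,b_2,-b_3,b_4,\dots)\qquad(r\ge0).
\end{equation}
The relation \e{link} holds if and only if $b_j=0$ for every odd $j$.
\end{theorem}

O'Sullivan's theorem is the case $m_k=k!$. The relation \e{link} also holds for $m_k=(k!)^\alpha$ with any real $\alpha>0$. Further examples, including Mittag-Leffler and hypergeometric series, are given in Section \ref{exa}.

One would like to remove \e{tame} and assume only that the Borel sum exists. This is not possible, and the constant $C$ cannot be replaced by any function that tends to infinity.

\begin{theorem}\label{sharp}
Let $g(r)\ge1$ tend to infinity as $r\to0^+$. There is a positive sequence, with $m_k=k!\,(1+O(k^{-A}))$ for every $A$, which has the following properties.
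\begin{enumerate}
\item $\nb$ is holomorphic on $\C\setminus[1,2]$ and bounded at infinity.
\item On every sector $\Sigma$, the bound \e{tame} holds with $C$ replaced by a constant multiple of $g(|t-1|)$.
\item $\Psi_n$ is unbounded.
\end{enumerate}
\end{theorem}

The alternating sign survives even when \e{pow} fails, provided that the terms are grouped correctly. In Section \ref{ini} we construct universal expressions $T_r$ in variables $\la_1,\la_2,\dots$, starting with
\begin{equation}\label{t01}
T_0=-\frac{\la_2}{3\la_1^2},\qquad
T_1=-\frac{\la_4}{15\la_1^3}+\frac{\la_2\la_3}{3\la_1^4}-\frac{8\la_2^3}{27\la_1^5}.
\end{equation}
Suppose that $m_0=1$ and $x_n=e^{\ell(n)}$, where $\ell'$ is completely monotone on $(0,\infty)$ and
\begin{equation}\label{low}
|\ell''(s)|\ge s^{\delta-3}\qquad\text{for some $\delta>0$ and all large $s$}.
\end{equation}
Examples are $x_n=\log(n+1)$, $x_n=n^\alpha$ and $x_n=\exp(n^\gamma)$ with $0<\gamma<1$. The $m_k$ are then the moments of a canonical weight $w$, given in \e{wt}. In this setting we take the principal value
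\begin{equation}\label{pv}
F(x):=\mathrm{PV}\!\int_0^\infty\frac{w(t)}{1-t/x}\,dt.
\end{equation}
For $m_k=k!$ we have $w(t)=e^{-t}$, and \e{gen} again becomes \e{ram}.

\begin{theorem}\label{univ}
In this setting $\Psi_n/\theta_n$ has a limit as $n\to\infty$. The limit is $-1$ if $x_{n+1}/x_n\to1$, and is less than $-1$ otherwise. In the first case, for every $R\ge1$,
\begin{equation}\label{term}
\theta_n=\sum_{r=0}^{R-1}T_r+O\bigl(|T_0|\eta^R\bigr),\qquad
\Psi_n=\sum_{r=0}^{R-1}(-1)^{r+1}T_r+O\bigl(|T_0|\eta^R\bigr).
\end{equation}
Here $T_r$ is evaluated at $\la_k=\ell^{(k)}(n)$, and $\eta:=\la_1+(\log n)^2/(n^2\la_1)$ tends to $0$.
\end{theorem}

We will see in Section \ref{lim} that Theorem \ref{univ} is false for $\delta=0$.

The sign in these results comes from two functions $Z$ and $Y$, which are essentially the heat kernels of the sphere and the hyperbolic plane on the diagonal. The expansion of $Z$ goes back to Mulholland \cite{Mu28}, and its agreement with that of $Y$ up to signs is the simplest case of a theorem of Cahn and Wolf \cite{CW75}. Each side of \e{gen} also has its own literature. Watson \cite{Wa29} and Nemes \cite{Ne16} give bounds for Ramanujan's $\theta_n$ and the related incomplete gamma function. Kiro and Sodin \cite{KS17} find the leading asymptotics of $E$ and $w$ for general moment sequences. The idea of finding a converging factor such as $\Psi_n$ from the late coefficients of a series is developed formally by Dingle \cite{Di73}. For solutions of differential systems, Costin and Kruskal \cite{CK99} show that the balanced Borel sum leaves a remainder of the order of the least term. To our knowledge, \e{link} has previously been established only for $m_k=k!$.

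We write $\int_{(\sigma)}$ for an integral upwards along $\Re s=\sigma$, and $B_k(x)$ for the Bernoulli polynomials. Implied constants never depend on $n$.

\section{Initial results}\label{ini}

For $\la>0$ let
\[
Z(\la):=\sum_{u=\frac12,\frac32,\dots}u\,e^{-\la(u^2-1/4)/2},\qquad
Y(\la):=\int_0^\infty y\,e^{-\la(y^2+1/4)/2}\tanh(\pi y)\,dy.
\]
With $e_m:=-B_{2m+2}(\frac12)/(2m+2)$, define the formal Laurent series
\begin{equation}\label{zhat}
\hat Z(\la):=e^{\la/8}\Bigl(\frac1\la+\sum_{m\ge0}e_m\frac{(-\la/2)^m}{m!}\Bigr)
=\frac1\la+\frac16+\frac\la{60}+\frac{\la^2}{630}+\cdots.
\end{equation}
The next lemma is the classical fact mentioned above.

\begin{lemma}\label{heat}
As $\la\to0^+$ we have $Z(\la)\sim\hat Z(\la)$ and $Y(\la)\sim-\hat Z(-\la)$. Both expansions may be differentiated any number of times.
\end{lemma}
\begin{proof}
For each $j\ge0$, Euler--Maclaurin summation gives
\[
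\sum_{u=\frac12,\frac32,\dots}u^{2j+1}e^{-tu^2}\sim\frac{j!}{2t^{j+1}}+\sum_{m\ge0}e_{j+m}\frac{(-t)^m}{m!}\qquad(t\to0^+).
\]
Up to sign, these are the termwise derivatives of the case $j=0$, which proves the claim for $Z$. For $Y$, write $\tanh(\pi y)=1-2/(e^{2\pi y}+1)$. The first part contributes $e^{-\la/8}/\la$. The second is smooth for $\la\ge0$, and its Taylor series follows from
\[
\int_0^\infty\frac{2y^{2m+1}}{e^{2\pi y}+1}\,dy=(1-2^{-2m-1})\frac{|B_{2m+2}(0)|}{2m+2}=(-1)^me_m.\qedhere
\]
\end{proof}

Put $\xi:=u^2-1/4$. For a polynomial $P(u)$ and $\la_1>0$, set
\[
\langle P\rangle_+:=\frac12\sum_{u\in\Z+\frac12}\sgn(u)P(u)e^{-\la_1\xi/2},\qquad
\langle P\rangle_-:=\frac i2\int_{-\infty}^\infty P(iy)e^{-\la_1(y^2+1/4)/2}\tanh(\pi y)\,dy.
\]
Both vanish if $P$ is even. The odd polynomials have the basis $u\xi^j$. With $\hat Z_j:=(-2)^j\hat Z^{(j)}$, Lemma \ref{heat} shows that
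\begin{equation}\label{mom}
\langle u\xi^j\rangle_+=(-2)^jZ^{(j)}(\la_1)\sim\hat Z_j(\la_1),\qquad
\langle u\xi^j\rangle_-=-2^jY^{(j)}(\la_1)\sim\hat Z_j(-\la_1).
\end{equation}

Next let
\[
S_k(u):=\frac{B_{k+1}(u+\frac12)-B_{k+1}(0)}{(k+1)!}\qquad(k\ge0),
\]
so that $S_1=\xi/2$, $S_2=u\xi/6$, $S_3=\xi^2/24$ and $S_4=u\xi(\xi-\frac13)/120$. Writing $\boldsymbol\la=(\la_1,\la_2,\dots)$, define polynomials $P_d$ by
\begin{equation}\label{pd}
\exp\Bigl(-\sum_{k\ge2}\la_kS_k(u)X^{k-1}\Bigr)=\sum_{d\ge0}P_d(u;\boldsymbol\la)X^d.
\end{equation}
Since $S_k(-u)=(-1)^{k-1}S_k(u)$ for $k\ge1$, the polynomial $P_d$ has the parity of $d$ as a function of $u$.

\begin{adef}\label{tr}
In $\sum_{d\ \mathrm{odd}}P_d(u;\boldsymbol\la)$, replace each $u\xi^j$ by $\hat Z_j(\la_1)$. Give $\la_k$ the weight $k$, and let $T_r(\boldsymbol\la)$ be the part of the result that has weight $r$.
\end{adef}

The monomials arising from $P_d$ have the form
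\begin{equation}\label{mono}
\la_1^a\la_{k_1}\cdots\la_{k_p},\qquad p\ge1,\quad k_i\ge2,\quad\sum_i(k_i-1)=d,
\end{equation}
and weight $r=a+p+d$. They come from terms $u\xi^j$ with $2j+1\le\sum(k_i+1)=d+2p$, and $a\ge-j-1$. Hence
\begin{equation}\label{dr}
d\le2r+1.
\end{equation}
So only weights $r\ge0$ occur, and each $T_r$ is a finite sum. The formulas \e{t01} follow from $P_1=-\la_2S_2$ and $P_3=-\la_4S_4+\la_2\la_3S_2S_3-\la_2^3S_2^3/6$.

\begin{lemma}\label{par}
For all $r\ge0$ we have $T_r(-\boldsymbol\la)=(-1)^{r+1}T_r(\boldsymbol\la)$.
\end{lemma}
\begin{proof}
The monomial \e{mono} has degree $a+p=r-d$, and $d$ is odd.
\end{proof}

\section{Expanding near the central terms}\label{loc}

Theorems \ref{main} and \ref{univ} will both be deduced from one proposition. It applies when $m_k$ is close to a holomorphic function $M(k)$ of the following kind.

\begin{assume}\label{ass}
Fix $0<\delta\le1$ and $\kappa:=\delta/10$. Let $M(s)=e^{L(s)}$, where $L$ is holomorphic in some right half-plane and real on the real axis. Put
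\[
\ell(s):=L(s)-L(s-1),\quad\la_k:=\ell^{(k)}(n),\quad\ee:=\frac{\log n}n,\quad U:=\frac{n^\kappa}{\sqrt{\la_1}},\quad\eta:=\la_1+\frac{\ee^2}{\la_1}.
\]
Assume for all large integers $n$ that $\la_1>0$ and
\begin{enumerate}
\item $n^{\delta-2}\ll\la_1\ll1$ and $n^{-3}\ll|\la_2|\ll\ee\la_1$;
\item $L^{(k+1)}(s)\ll_k|\la_2|\ee^{k-2}$ for $k\ge2$ and $|s-n|\le1/\ee$;
\item $M(n-\frac12+iy)\ll M(n-\frac12)\exp(-|y|^\kappa)$ for real $y$ with $|y|\ge U$.
\end{enumerate}
\end{assume}

The remainder of the series of reciprocals will be represented by
\begin{equation}\label{in}
\mathcal I_n(x):=\frac i2\int_{(n-1/2)}M(s)x^{-s}\cot(\pi s)\,ds
=\frac i2\int_{-\infty}^\infty\frac{M(n-\frac12+iy)}{x^{n-1/2+iy}}\tanh(\pi y)\,dy.
\end{equation}

\begin{prop}\label{local}
Let Assumptions \ref{ass} hold and fix $R\ge1$. Suppose that the positive sequence $m_k$ satisfies $m_k=M(k)(1+O(k^{-R-5}))$, and that $x_n>\max_{k<n}x_k$ for all large $n$. Then \e{term} holds with $\Psi_n$ replaced by $\Psi_n^*:=x_n^n\,\mathcal I_n(x_n)/m_n$. If $\la_1\gg1$, then also
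\begin{equation}\label{big}
\theta_n=\frac{\la_2}3\bigl(Z'(\la_1)+o(1)\bigr),\qquad\Psi_n^*=-\frac{\la_2}3\bigl(Y'(\la_1)+o(1)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Put $A:=R+3$ and fix an integer $K\ge(A+1)/\kappa$. By (i) and (ii) we have $n^\kappa\ll U\ll n^{1-4\kappa}$ and, for $k\ge2$,
\begin{equation}\label{sizes}
\la_k\ll|\la_2|\ee^{k-2}\ll\la_1\ee^{k-1},\qquad
\la_1\ee^{k-1}U^{k+1}=n^{2\kappa}(\ee U)^{k-1}\ll n^{-\kappa(k-1)}.
\end{equation}

We begin by expanding
\[
\Phi(u):=L(n-\tfrac12+u)-L(n)-(u-\tfrac12)\ell(n).
\]
Write $\Delta_kf:=f^{(k)}(\frac12)-f^{(k)}(-\frac12)$. Then $\Phi(\pm\frac12)=0$ and $\Delta_k\Phi=\la_k$ for $k\ge1$. Since $\Delta_jS_k=\delta_{j,k}$ and $S_k(-\frac12)=0$, the expression
\[
f(u)-f(-\tfrac12)-\sum_{k=0}^K(\Delta_kf)S_k(u)
\]
vanishes when $f$ is a polynomial of degree at most $K+1$. To estimate it for $f=\Phi$, we may therefore first subtract the Taylor polynomial of $\Phi$ of that degree. As $\Phi^{(K+2)}(u)\ll\la_1\ee^K$ for complex $|u|\le U$, this gives
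\begin{equation}\label{phi}
\Phi(u)-\sum_{k=1}^K\la_kS_k(u)\ll\la_1\ee^KU^{K+2}\ll n^{-A-1}\qquad(|u|\le U).
\end{equation}
By \e{sizes}, the left side of \e{pd} with $k$ restricted to $k\le K$ is bounded for $|u|\le U$ and $|X|\le n^\kappa$. Cauchy's estimate and \e{phi} now show that
\begin{equation}\label{ephi}
e^{\mp\Phi(u)}=e^{\mp\la_1\xi/2}\Bigl(\sum_{d<K}P_d(u;\pm\boldsymbol\la)+O(n^{-A-1})\Bigr)\qquad(|u|\le U),
\end{equation}
where the sum over $d$ is $1+O(n^{-\kappa})$.

For $k=n-\frac12+u\ge0$, put $a(u):=x_n^{k-n}m_n/m_k$. By \e{gen}, $\theta_n=\frac12\sum_u\sgn(u)a(u)$. Since $\log x_n=\ell(n)+O(n^{-A-2})$, we have
\[
a(u)=e^{-\Phi(u)}\bigl(1+O(n^{-A-1})\bigr)\qquad(|u|\le U).
\]
Let $u_0$ be the largest element of $\Z+\frac12$ not exceeding $U$. Then $a(\pm u_0)\le\exp(-n^{2\kappa}/3)$ for large $n$. By the hypothesis on $x_n$, each of the at most $n$ terms with $u<-u_0$ is at most $a(-u_0)$. Also $\log a(u)$ is concave for $u\ge\frac12$ and vanishes at $\frac12$, so $a(u)\le a(u_0)^{u/u_0}$ for $u>u_0$. The terms with $|u|>U$ therefore contribute $O(n^{-A})$.

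In the same way, the integrand of $\Psi_n^*$ is $\frac i2e^{\Phi(iy)}\tanh(\pi y)(1+O(n^{-A-1}))$ for $|y|\le U$. The range $|y|>U$ contributes $O(n^{-A})$, by (iii) and because $\Phi(0)\ll1$.

Insert \e{ephi} into the sum and the integral. Since $\la_1U^2=n^{2\kappa}$, the resulting Gaussian sums and integrals may be extended to infinity at a cost of $O(n^{-A})$. Thus
\begin{equation}\label{step}
\theta_n=\sum_{d<K}\langle P_d(u;\boldsymbol\la)\rangle_++O(n^{-A}),\qquad
\Psi_n^*=\sum_{d<K}\langle P_d(u;-\boldsymbol\la)\rangle_-+O(n^{-A}),
\end{equation}
and only odd $d$ contribute. If $\la_1\gg1$, the terms with $d\ge3$ are $O(|\la_2|\ee^2)$ and $n^{-A}=o(|\la_2|)$. The terms with $d=1$ then give \e{big}.

In general, consider a monomial \e{mono} of weight $r$, and write $d=2c+1$. We have $0\le c\le r$ by \e{dr}. By \e{sizes}, the monomial is
\[
\ll|\la_2|\la_1^{a+p-1}\ee^{d-1}=\frac{|\la_2|}{\la_1^2}\,\la_1^{r-c}\Bigl(\frac{\ee^2}{\la_1}\Bigr)^c\ll|T_0|\eta^r.
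\]
Now use \e{mom} in \e{step}, keeping the monomials of weight less than $R$. As $\la_1\ll1$, each truncation error is bounded by a constant times one such monomial with $r\ge R$. As $\eta\ll1$, it is $O(|T_0|\eta^R)$. The error $n^{-A}$ has the same bound, because $|T_0|\gg n^{-3}$ and $\eta\ge2\ee$. Since $K>2R$, the monomials that we keep add up to $\sum_{r<R}T_r(\boldsymbol\la)$ for $\theta_n$ and to $\sum_{r<R}T_r(-\boldsymbol\la)$ for $\Psi_n^*$. Lemma \ref{par} finishes the proof.
\end{proof}

\section{Moment sequences}\label{moms}

Let $\ell$ be as in Theorem \ref{univ}, where we may suppose that $\delta\le1$. By Bernstein's theorem, $\ell'(s)=\int e^{-sv}\,d\nu(v)$ for a positive measure $\nu$ on $[0,\infty)$. Following Berg \cite[Thms.~1.2, 1.4]{Be07}, define $M:=e^L$ by
\begin{equation}\label{lk}
L(s):=s\,\ell(1)+\int\Bigl(s-\frac{1-e^{-sv}}{1-e^{-v}}\Bigr)\frac{e^{-v}}v\,d\nu(v)\qquad(\Re s>-1),
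\end{equation}
with integrands extended by continuity to $v=0$. Then $L(0)=0$ and
\[
L(s)-L(s-1)=\ell(1)+\int\frac{e^{-v}-e^{-sv}}v\,d\nu(v)=\ell(s),
\]
so that $M(k)=m_k$.

\begin{lemma}\label{ver}
This function $M$ satisfies Assumptions \ref{ass}. Also $M(\sigma+iy)$ decays faster than every power of $|y|$, uniformly for bounded $\sigma\ge-1/2$.
\end{lemma}
\begin{proof}
For large real $q$, put $\ee_q:=(\log q)/q$. If $k\ge0$ is fixed, then $v^ke^{-qv/2}$ decreases for $v\ge8\ee_q$, and so
\begin{equation}\label{cut}
\int_{v>8\ee_q}v^ke^{-\sigma v}\,d\nu(v)\le(8\ee_q)^kq^{-4}\ell'(1)\qquad(\sigma\ge q/2+1).
\end{equation}
Integrating \e{low} gives $\ell'(q)\gg q^{\delta-2}$, and clearly $\la_1\le\ell'(1)$. Splitting the integral for $|\la_2|$ at $v=8\ee$ shows that $|\la_2|\le8\ee\la_1+O(\ee n^{-4})$. This proves (i).

For $k\ge2$ we have $|L^{(k+1)}(s)|\le\int v^{k-1}|e^{-sv}|\,d\nu(v)$. If $|s-n|\le1/\ee$, the range $v\le8\ee$ contributes at most $e^8(8\ee)^{k-2}|\la_2|$. By \e{cut}, the rest is $O(\ee^{k-1}n^{-4})$. This proves (ii).

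Finally, let $-1/2\le\sigma\le n$ and $|y|\ge U$. Take the least real $q\ge n$ with $8\ee_q|y|\le1$. By \e{lk} and \e{cut},
\[
\log\frac{M(\sigma)}{|M(\sigma+iy)|}=\int\frac{(1-\cos yv)e^{-\sigma v}}{v(e^v-1)}\,d\nu(v)
\gg y^2\int_{v\le8\ee_q}e^{-qv}\,d\nu(v)\gg y^2\ell'(q).
\]
If $q=n$, then $y^2\ell'(q)\ge n^{2\kappa}\ge|y|^{2\kappa}$. Otherwise $|y|=q/(8\log q)$, and $y^2\ell'(q)\gg q^\delta/\log^2q\gg|y|^{2\kappa}$. This proves (iii). Fixing a large $n$ gives the last claim.
\end{proof}

It follows that
\begin{equation}\label{wt}
w(t):=\frac1{2\pi i}\int_{(\sigma)}M(s)t^{-s-1}\,ds\qquad(t>0)
\end{equation}
is smooth and independent of $\sigma\ge-1/2$. Mellin inversion gives $\int_0^\infty t^kw(t)\,dt=m_k$. (By the L\'evy--Khintchine formula $w$ is a probability density, though we do not need this.)

\begin{proof}[Proof of Theorem \ref{univ}]
Let $\zeta\in\C\setminus[0,\infty)$. Inserting \e{wt} with $\sigma=-1/2$ and evaluating a beta integral gives
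\[
\int_0^\infty\frac{w(t)}{1-\zeta t}\,dt=\frac i2\int_{(-1/2)}M(s)\frac{(-\zeta)^s}{\sin\pi s}\,ds.
\]
Average the limits as $\zeta\to1/x$ from above and from below. By Plemelj's formula on the left and dominated convergence on the right,
\[
F(x)=\frac i2\int_{(-1/2)}M(s)x^{-s}\cot(\pi s)\,ds=\sum_{k=0}^{n-1}\frac{m_k}{x^k}+\mathcal I_n(x),
\]
where the last step moves the contour to the right. Hence $\Psi_n=\Psi_n^*$. The sequence $x_n$ is strictly increasing, so Proposition \ref{local} applies.

Let $\la$ be the limit of $\ell'(s)$ as $s\to\infty$, so that $x_{n+1}/x_n\to e^\la$. If $\la=0$, then $\eta\to0$ by (i). We obtain \e{term}, and its case $R=1$ gives $\Psi_n/\theta_n\to-1$. If $\la>0$, then \e{big} gives $\Psi_n/\theta_n\to-Y'(\la)/Z'(\la)$. This is less than $-1$ by Proposition \ref{comp} in the appendix.
\end{proof}

\section{Borel sums}\label{bor}

Assume \e{pow}. By Stirling's series, $\log x_n-\log\bigl(\G(\alpha n+1)/\G(\alpha n-\alpha+1)\bigr)$ has an asymptotic expansion in positive powers of $1/n$. Summing over $n$ and exponentiating gives
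\begin{equation}\label{late}
\frac{m_k}{\G(\alpha k+1)}\sim k^\beta\Bigl(q_0+\frac{q_1}k+\frac{q_2}{k^2}+\cdots\Bigr)
\end{equation}
with real $\beta$, $q_j$ and with $q_0>0$. For $z=x_n^{1/\alpha}=\alpha n+O(1)$ we then have
\begin{equation}\label{least}
\G(\alpha n+1)z^{-\alpha n}\asymp n^{1/2}e^{-z},\qquad m_n/x_n^n\asymp n^{\beta+1/2}e^{-z}.
\end{equation}
Moving $\tau$ in \e{borel}, or continuing along a ray, changes $F$ by $O(e^{-(1+c)z})$ for some $c>0$. By \e{least}, the change in $\Psi_n$ is exponentially small, as claimed in the introduction.

The main terms of \e{late} are handled with Lindel\"of's integral representation, for which see \cite[Sect.~VI.8]{FS09}.

\begin{lemma}\label{lind}
Let $Q(s)$ be holomorphic and of polynomial growth for $\Re s\ge1/2$, and real for real $s$. Then $\nb_Q(t):=\sum_{k\ge1}Q(k)t^{\alpha k}$ continues to $0<\alpha\arg t<2\pi$, and is bounded by a power of $1/|t-1|$ on any sector $\Sigma$ with $r_0$ small. With $M(s):=\G(\alpha s+1)Q(s)$ in \e{in} and $x=z^\alpha$, we have for small $\phi>0$
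\begin{equation}\label{model}
\Re\Bigl(z\int_0^{\infty e^{i\phi}}e^{-zt}\nb_Q(t)\,dt\Bigr)=\sum_{k=1}^{n-1}\frac{M(k)}{x^k}+\mathcal I_n(x).
\end{equation}
\end{lemma}
\begin{proof}
For $0<\alpha\arg t<2\pi$, consider
\[
\frac12\int_{(1/2)}Q(s)t^{\alpha s}(1+i\cot\pi s)\,ds=\frac i2\int_{-\infty}^\infty Q(\tfrac12+iy)\,t^{\alpha(1/2+iy)}(1+\tanh\pi y)\,dy.
\]
This converges absolutely. For $|t|<1$, moving the contour to the right shows that it equals $\nb_Q(t)$. When $0<\alpha\arg t\le\pi$, it is $O(|t|^{\alpha/2}(\arg t)^{-K})$ for some $K$. This gives the bound on $\Sigma$ where $\arg(t-1)\le3\pi/4$, and the series gives it on the rest of $\Sigma$.

By Fubini's theorem, the transform in \e{model} replaces $t^{\alpha s}$ by $\G(\alpha s+1)x^{-s}$. Since $M(\bar s)=\overline{M(s)}$, the real part of the result is $\frac i2\int_{(1/2)}M(s)x^{-s}\cot(\pi s)\,ds$. Now move the contour to $\Re s=n-1/2$.
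\end{proof}

It remains to show that the error in \e{late} has a small effect. For $H(t)=\sum_{k\ge0}h_kt^{\alpha k}$, put
\[
\rem_n(H;\tau):=z\int_0^\tau e^{-zt}H(t)\,dt-\sum_{k=0}^{n-1}h_k\G(\alpha k+1)z^{-\alpha k}.
\]
In the next two lemmas $z=\alpha n+O(1)$ and, for a fixed integer $N\ge1$,
\begin{equation}\label{flat}
h_k=O(k^{-N-2}),\qquad\sum_{k\ge0}h_kk^j=0\quad(0\le j<N).
\end{equation}

\begin{lemma}\label{fl}
If \e{flat} holds, then $\rem_n(H;1)\ll n^{1/2-N}e^{-z}$.
\end{lemma}
\begin{proof}
We have
\[
\rem_n(H;1)=z\int_0^1e^{-zt}\sum_{k\ge n}h_kt^{\alpha k}\,dt-z\int_1^\infty e^{-zt}\sum_{k<n}h_kt^{\alpha k}\,dt.
\]
By \e{least}, it is enough to show that each sum is $O(n^{-N}t^{\alpha n})$ on its range. This is clear for the first sum, and for the terms of the second with $k\ge n/2$. For $k<n/2$, write $t^\alpha=e^v$ with $v\ge0$ and use
\[
e^{kv}=\sum_{j<N}\frac{(kv)^j}{j!}+O\bigl((kv)^Ne^{nv/2}\bigr).
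\]
By \e{flat}, $\sum_{k<n/2}h_kk^j=-\sum_{k\ge n/2}h_kk^j\ll n^{j-N}$ for $j<N$, and $\sum|h_k|k^N$ converges. So these terms contribute $\ll n^{-N}(1+nv)^Ne^{nv/2}\ll n^{-N}e^{nv}$.
\end{proof}

\begin{lemma}\label{pl}
Suppose that \e{flat} holds, and that $H$ continues to $\Sigma$ and satisfies the bound \e{tame}. There is a constant $C_1$, depending only on $C$ and $\omega$, such that if $N\ge C_1$ then
\[
\rem_n(H;\tau)\ll n^{(C_1-N)/2}e^{-z}
\]
for each fixed $\tau\in\Sigma$ with $\Re\tau>1$.
\end{lemma}
\begin{proof}
For $\Re v\le0$ we have $|e^{kv}-\sum_{j<N}(kv)^j/j!|\le|kv|^N$. Hence \e{flat} implies
\begin{equation}\label{disc}
H(t)\ll|t-1|^N\qquad(t\in\Sigma,\ |t|\le1).
\end{equation}
We extend this bound a little way beyond the unit circle. Put
\[
\zeta:=\frac i{t-1}+\frac i2,\qquad C_0:=\frac{C+2}{\cos\omega},
\]
so that $|t|\le1$ corresponds to $\Im\zeta\le0$. For large $\zeta_0$, the region $|\zeta|\ge\zeta_0$, $0\le\arg\zeta\le\pi/2-\omega$ corresponds to a subset of $\Sigma$. On this region consider
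\[
G(\zeta):=\zeta^NH(t)\exp(iC_0\zeta\log\zeta).
\]
The last factor has modulus $\exp\bigl(-C_0(\Im\zeta\,\log|\zeta|+\Re\zeta\,\arg\zeta)\bigr)\le1$, while $H(t)\ll\exp((C+1)|\zeta|\log|\zeta|)$. So $G$ is bounded on the edge $\arg\zeta=\pi/2-\omega$ by the choice of $C_0$, and on the edge $\arg\zeta=0$ by \e{disc}. It is $O(\exp|\zeta|^{3/2})$ in between, and the opening is less than $\pi/2$. By the Phragm\'en--Lindel\"of principle, $G$ is bounded.

In particular, $H(t)\ll|\zeta|^{3C_0/2-N}$ when $0\le\Im\zeta\le3/2$ and $\Re\zeta$ is large. Set $C_1:=1+3C_0/2$. Together with \e{disc}, we have shown that
\[
H(t)\ll|t-1|^{N+1-C_1}\qquad\text{for $t\in\Sigma$ with }\Re(t-1)\le|t-1|^2.
\]
The path from $0$ to $\tau$ may therefore be deformed into $[0,1]$, followed by a short arc of the circle $\Re(t-1)=|t-1|^2$, followed by a path on which $\Re t\ge1+c$. The arc contributes
\[
\ll ze^{-z}\int_0^\infty e^{-zr^2}r^{N+1-C_1}\,dr\ll z^{(C_1-N)/2}e^{-z}.
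\]
The last part is exponentially smaller, and Lemma \ref{fl} accounts for the rest.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $R\ge1$. Choose integers $N$ and $J$ with
\[
N\ge C_1+2|\beta|+2R,\qquad J\ge\max(R+6,\ \beta+N+2).
\]
With the constants of \e{late}, let $Q(s):=s^\beta\sum_{j<J}q_js^{-j}$ and $M(s):=\G(\alpha s+1)Q(s)$. Then $m_k=M(k)(1+O(k^{-J}))$.

We check Assumptions \ref{ass} with $\delta=1$. The function $Q$ has no zeros with $|s|$ large. Stirling's series gives $\la_1\sim\alpha/n$, $\la_2\sim-\alpha/n^2$, and $L^{(k+1)}(s)\ll n^{-k}$ for $|s-n|\le n/2$. This proves (i) and (ii). For $a\ge1$ and real $b$, the factors with $j\ge|b|$ in the following product show that
\[
\left|\frac{\G(a+ib)}{\G(a)}\right|^2=\prod_{j\ge0}\Bigl(1+\frac{b^2}{(a+j)^2}\Bigr)^{-1}\le\exp\Bigl(-\frac{b^2}{2(a+|b|+1)}\Bigr).
\]
If $|y|\ge U\asymp n^{3/5}$, then $y^2/(n+|y|)\gg|y|^{1/3}$. Also $Q(n-\frac12+iy)\ll Q(n-\frac12)(1+|y|)^{|\beta|}$, and (iii) follows. By \e{pow}, $x_n$ is eventually strictly increasing and tends to infinity. Hence Proposition \ref{local} applies with $R+1$ in place of $R$.

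Next we compare $\Psi_n$ with $\Psi_n^*$. Write
\[
\nb(t)=\nb_Q(t)+\sum_{k=0}^{N-1}p_kt^{\alpha k}+H(t),
\]
where the $p_k$ solve the Vandermonde system that makes the sums in \e{flat} vanish. Then $H$ satisfies \e{flat}. After decreasing $r_0$, Lemma \ref{lind} shows that $H$ satisfies \e{tame} with the same $C$ and $\omega$ as $\nb$. For the middle sum, $\rem_n$ is $O(e^{-(1+c)z})$ once $n\ge N$. So Lemmas \ref{lind} and \ref{pl}, with \e{least}, give
\[
\Psi_n=\Psi_n^*+O\bigl(n^{(C_1-N)/2-\beta-1/2}\bigr)+O(e^{-cn})=\Psi_n^*+O(n^{-R})
\]
for some $c>0$. Here $\eta\ll(\log n)^2/n$, and $T_r\ll n^{-r}$ because $T_r$ has weight $r$. We conclude that
\begin{equation}\label{fin}
\theta_n=\sum_{r<R}T_r+O(n^{-R}),\qquad\Psi_n=\sum_{r<R}(-1)^{r+1}T_r+O(n^{-R}).
\end{equation}

The function $\ell(s)=\log(M(s)/M(s-1))$ has an asymptotic expansion in a sector about the positive axis, and it agrees with \e{pow} up to $O(s^{-J})$. Hence $\la_k$ agrees with the formal $k$th derivative of \e{pow} up to $O(n^{-k-J})$. Substituting these formal derivatives into $T_r$ gives a series
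\[
T_r=\sum_{j\ge0}\frac{c_{r,j}}{n^{r+j}},\qquad c_{r,j}\in\Q[\alpha^{\pm1},b_1,\dots,b_j],
\]
in which $c_{r,j}$ is homogeneous of weight $j$ when $b_i$ has weight $i$. As $R$ was arbitrary, \e{fin} proves \e{exps} with
\[
\rho_r=\sum_{j=0}^rc_{r-j,j},\qquad(-1)^{r+1}\psi_r=\sum_{j=0}^r(-1)^jc_{r-j,j}.
\]
Replacing each $b_i$ by $(-1)^ib_i$ multiplies $c_{r,j}$ by $(-1)^j$. This proves \e{dual}, and \e{link} follows when the $b_j$ of odd index vanish.

For the converse, note that
\begin{equation}\label{diff}
\rho_r-(-1)^{r+1}\psi_r=2\sum_{i\le r,\ i\text{ odd}}c_{r-i,i},
\end{equation}
and let $j$ be the least odd index with $b_j\ne0$. Suppose first that $j\ge3$. Then $c_{r,i}=0$ for odd $i<j$, so \e{diff} equals $2c_{0,j}$ at $r=j$. From
\[
T_0=\frac13\frac d{dn}\frac1{\la_1},\qquad\la_1=\frac\alpha n-\sum_{i\ge1}\frac{ib_i}{n^{i+1}},
\]
we find that $c_{0,j}=j(1-j)b_j/(3\alpha^2)\ne0$.

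If $j=1$, then \e{diff} equals $2c_{1,1}$ at $r=2$. This depends only on $\alpha$ and $b_1$, so we may compute it with $\ell(n)=\alpha\log(\alpha n+b_1)$. In that case \e{t01} gives
\[
T_1=\frac{\frac25-\frac23+\frac8{27}}{\alpha^2(n+b_1/\alpha)}=\frac4{135\,\alpha^2(n+b_1/\alpha)},
\]
and so $c_{1,1}=-4b_1/(135\alpha^3)\ne0$. In both cases \e{link} fails.
\end{proof}

\section{Sharpness of the hypotheses}\label{lim}

\begin{proof}[Proof of Theorem \ref{sharp}]
For small $r$ we may replace $g(r)$ by $\min\bigl(\inf_{r'\le r}g(r'),\log(1/r)\bigr)$. So assume that $g$ is nonincreasing and that $g(r)\le\log(1/r)$. For large real $p$, define
\[
f(\sigma):=\frac{2\sigma}{(1+\sigma)^2},\qquad N:=\bigl\lceil g(p^{-1/2})\,p\log p\bigr\rceil,\qquad G_p(t):=p^3f\bigl(p(1-t)\bigr)^N.
\]
Then $N/(p\log p)\to\infty$ and $N\le p^2$. The rational function $G_p$ vanishes at $t=1$, and its only pole is at $1+1/p$. For a sequence with $p_1$ large and $p_{j+1}\ge36p_j$, to be chosen below, put
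\[
H(t):=\sum_{j\ge1}G_{p_j}(t)=\sum_{k\ge0}h_kt^k,\qquad m_k:=k!\,(1+h_k).
\]
Thus $\alpha=1$ and $\nb(t)=1/(1-t)+H(t)$.

First we bound $h_k$. If $|t|\le1$, then $\sigma=p(1-t)$ satisfies $\Re\sigma\ge|\sigma|^2/(2p)$. Hence $|1+\sigma|^2\ge1+(1+1/p)|\sigma|^2$, and $|f(\sigma)|\le(1+1/p)^{-1/2}$. Since $f'$ is bounded for $\Re\sigma\ge-1/2$, we get $|f(\sigma)|\le1-1/(3p)$ on the larger disc $|t|\le1+p^{-3}$. On this disc
\begin{equation}\label{g1}
|G_p(t)|\le p^3e^{-N/(3p)}\ll_Ap^{-A}\qquad\text{for every }A.
\end{equation}
By Cauchy's estimate and $(1+p^{-3})^{-k}\ll_A(p^3/(k+1))^A$, the $k$th Taylor coefficient of $G_p$ is $O_A(p^{-1}(k+1)^{-A})$ for every $A$. Therefore $h_k=O(k^{-A})$ for every $A$, and $\sum h_k=0$. If $p_1$ is large, then $|h_k|<1$ for all $k$.

Next, $|f(\sigma)|\le1/2$ if $|\sigma|\le1/6$ or $|\sigma|\ge6$. With $r=|t-1|$, this gives
\begin{equation}\label{g2}
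|G_p(t)|\le p^32^{-N}\le1/p\qquad\text{unless}\quad1/(6p)<r<6/p.
\end{equation}
These exceptional annuli are disjoint for the different $p_j$, and (i) follows. For $t\in\Sigma$, the value $|f(\sigma)|$ is bounded in terms of $\omega$. In the exceptional annulus $r\le p^{-1/2}$, and so $\log|G_p(t)|\le O(N)=O\bigl(g(r)r^{-1}\log(1/r)\bigr)$. This proves (ii).

For (iii), let $\mathcal P$ be the path from $1$ to $0$ followed by the ray $\arg t=\pi/4$. For $x>0$, put
\[
W(G;x):=\Re\int_{\mathcal P}e^{-x(t-1)}G(t)\,dt.
\]
The part $1/(1-t)$ of $\nb$ contributes $O(1)$ to $\Psi_n$, by Lemma \ref{lind} with $Q=1$ and Proposition \ref{local}. Apply Lemma \ref{fl} to $H$, which satisfies \e{flat} with the integer there equal to $1$. Since $x_n=n+o(1)$ and $m_n/x_n^n\sim\sqrt{2\pi n}\,e^{-n}$, we obtain
\begin{equation}\label{psw}
\Psi_n=O(1)+(1+o(1))\sqrt{n/(2\pi)}\;W(H;x_n).
\end{equation}

For $G=G_p$, we may move $\mathcal P$ to the vertical ray $t=1+iy/p$, $y\ge0$. This gives
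\[
W(G_p;x)=p^2\,\Re\Bigl(i\int_0^\infty e^{-ixy/p}f(-iy)^N\,dy\Bigr).
\]
Here $|f(-iy)|=2y/(1+y^2)$ has its only maximum at $y=1$, and near this point
\[
\log f(-iy)=i(y-1)-\tfrac{1+i}2(y-1)^2+O(|y-1|^3).
\]
By Laplace's method, as $p\to\infty$ and uniformly for $N\le x/p\le N+10$,
\[
W(G_p;x)=2^{1/4}\sqrt\pi\,p^2N^{-1/2}\bigl(\sin(x/p+\pi/8)+o(1)\bigr).
\]
Since $N\le p^2$, there is an interval $X_p\subset[pN,pN+10p]$ of length $p$ on which $W(G_p;x)\ge p$.

For fixed $p$, the Riemann--Lebesgue lemma gives $W(G_p;x)\to0$ as $x\to\infty$. By \e{g1} and \e{g2}, $W(G_p;x)\to0$ as $p\to\infty$, uniformly for $x$ in a compact subset of $(0,\infty)$. We can therefore choose the $p_j$ inductively so that $|W(G_{p_i};x)|\le2^{-i}$ for $x\in X_{p_j}$ whenever $i\ne j$. Then $W(H;x)\ge p_j-1$ on $X_{p_j}$. For large $j$ this interval contains some $x_n$, and \e{psw} proves (iii).
\end{proof}

The exponent in \e{low} is also sharp. Take $m_k=1/(k+1)$, so that $x_n=n/(n+1)$. Then $\ell'(s)=1/(s(s+1))$ is completely monotone, $|\ell''(s)|\sim2s^{-3}$ and $x_{n+1}/x_n\to1$. Here $M(s)=1/(s+1)$, and $w$ is the indicator function of $(0,1)$. Summing the series for $\theta_n$, and substituting $t=x_n(1+v/n)$ in the remainder of \e{pv}, we find
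\begin{align*}
\theta_n&=2n+1-\frac{n+1}2\Bigl(1+\frac1n\Bigr)^n\sim\Bigl(2-\frac e2\Bigr)n,\\
\Psi_n&=-n\;\mathrm{PV}\!\int_{-n}^1\Bigl(1+\frac vn\Bigr)^n\frac{dv}v\sim-\ei(1)\,n.
\end{align*}
So $\Psi_n/\theta_n\to-2\,\ei(1)/(4-e)\approx-2.96$, and Theorem \ref{univ} fails for $\delta=0$.

\section{Examples}\label{exa}

\subsection{Products of gamma functions}
Let $m_k=\prod_i\G(a_ik+c_i)^{d_i}$ be a finite product with $a_i,c_i>0$, real $d_i$ and $\alpha:=\sum a_id_i>0$. After rescaling, Stirling's series gives \e{pow}. It also shows that $m_k/\G(\alpha k+1)$ is interpolated by a function $Q$ as in Lemma \ref{lind}. So these sequences are all tame, and Theorem \ref{main} decides whether \e{link} holds.
\begin{enumerate}
\item For the Mittag-Leffler series, $m_k=\G(\alpha k+c)$ and
\[
b_j=(-1)^{j+1}\frac{B_{j+1}(c)-B_{j+1}(c-\alpha)}{j(j+1)\alpha^j}.
\]
In particular $b_1=c-(\alpha+1)/2$. If this is zero, then $c-\alpha=1-c$ and every $b_j$ of odd index vanishes. Hence \e{link} holds exactly when $c=(\alpha+1)/2$.

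\item For a hypergeometric series, $x_n=\prod_{i=1}^p(n+a_i)/\prod_{i=1}^q(n+c_i)$, where we take $p>q$ and $a_i,c_i>-1$. Here $b_j=(-1)^{j-1}(\sum a_i^j-\sum c_i^j)/j$. By Newton's identities, \e{link} holds exactly when the multiset $\{a_1,\dots,a_p,-c_1,\dots,-c_q\}$ is symmetric about $0$.

\item For $m_k=(k!)^\alpha$ all the $b_j$ vanish, so \e{link} holds and $T_r=\rho_r/n^r$. The part of $\rho_r$ coming from $P_d$ is a multiple of $\alpha^{r-d}$, and Definition \ref{tr} gives
\[
\rho_0=\frac1{3\alpha},\qquad\rho_1=\frac4{135\alpha^2},\qquad\rho_2=-\frac\alpha{180}-\frac{13}{540\alpha}+\frac{76}{2835\alpha^3}.
\]
\end{enumerate}
For $\alpha=2$ in (iii), the weight is $w(t)=2K_0(2\sqrt t)$. So Theorem \ref{univ} provides a Bessel function version of Ramanujan's two entries. If
\[
\sum_{k=0}^{n-1}\frac{n^{2k}}{k!^2}+\frac{n^{2n}}{n!^2}\theta_n=\frac{I_0(2n)}2,\qquad
\sum_{k=0}^{n-1}\frac{k!^2}{n^{2k}}+\frac{n!^2}{n^{2n}}\Psi_n=\mathrm{PV}\!\int_0^\infty\frac{2K_0(2\sqrt t)}{1-t/n^2}\,dt,
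\]
then \e{link} holds, with
\[
\theta_n\sim\frac16+\frac1{135n}-\frac{449}{22680n^2}+\cdots,\qquad
\Psi_n\sim-\frac16+\frac1{135n}+\frac{449}{22680n^2}+\cdots.
\]

\subsection{Slower and faster growth}
For $x_n=\log(n+1)$, Theorem \ref{univ} shows that $\theta_n$ and $-\Psi_n$ both equal $\frac13(1+\log(n+1))+O((\log n)^4/n)$. For $x_n=e^{\sqrt n}$, its case $R=4$ gives
\begin{align*}
\theta_n&=\phantom{-}\frac1{3n^{1/2}}-\frac1{720n^{3/2}}+\frac{373}{2520n^2}+O(n^{-5/2}),\\
\Psi_n&=-\frac1{3n^{1/2}}+\frac1{720n^{3/2}}+\frac{373}{2520n^2}+O(n^{-5/2}).
\end{align*}

\appendix
\section{Appendix: Comparing $Y'$ and $Z'$}

The following inequality was needed only for the case $x_{n+1}/x_n\not\to1$ of Theorem \ref{univ}. Its proof uses Duhamel's principle, as in the heat kernel comparisons of Cheeger and Yau \cite{CY81}.

\begin{prop}\label{comp}
For all $\la>0$ we have $Y'(\la)<Z'(\la)<0$.
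\end{prop}
\begin{proof}
Let $p_+(t,r)$ and $p_-(t,r)$ be the heat kernels, at time $t$ and distance $r$, of the four-dimensional sphere and hyperbolic space of curvature $\pm1$. They are smooth and positive. Their spectral expansions (see \cite{Ca90}) give
\begin{align*}
p_+(t,0)&=\frac1{16\pi^2}\sum_{l\ge0}(2l+3)(l+1)(l+2)e^{-tl(l+3)}=-\frac{e^{2t}Z'(2t)}{4\pi^2},\\
p_-(t,0)&=\frac1{8\pi^2}\int_0^\infty y(y^2+\tfrac14)\tanh(\pi y)e^{-t(y^2+9/4)}\,dy=-\frac{e^{-2t}Y'(2t)}{4\pi^2}.
\end{align*}
The radial Laplacians are $\partial_r^2+3\cot r\,\partial_r$ and $\partial_r^2+3\coth r\,\partial_r$. Hence the functions
\[
f_+:=e^{-2t}p_+\sin^{3/2}r,\qquad f_-:=e^{2t}p_-\sinh^{3/2}r
\]
satisfy $\partial_tf_\pm=\partial_r^2f_\pm-V_\pm f_\pm$, where
\[
V_+=\frac3{4\sin^2r}-\frac14,\qquad V_-=\frac3{4\sinh^2r}+\frac14.
\]
For $0<|r|<\pi$ we have $\sin^{-2}r=r^{-2}+\sum_{j\ge0}a_jr^{2j}$, with $a_0=1/3$ and all $a_j>0$. Replacing $r$ by $ir$ shows that $V_+-V_-=\frac32(a_2r^4+a_4r^8+\cdots)$, which is positive on $(0,\pi)$.

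For $0<s<t$, let $D(s):=2\pi^2\int_0^\pi f_+(s,r)f_-(t-s,r)\,dr$. Both $f_+$ and $\partial_rf_+$ vanish at $r=0$ and $r=\pi$, so integration by parts gives
\[
D'(s)=2\pi^2\int_0^\pi(V_--V_+)f_+(s,r)f_-(t-s,r)\,dr<0.
\]
The radial volume elements are $2\pi^2\sin^3r\,dr$ and $2\pi^2\sinh^3r\,dr$. As time tends to $0$, each heat kernel tends to a unit mass at $r=0$, and tends to zero uniformly away from that point. Therefore
\[
-\frac{Y'(2t)}{4\pi^2}=D(0^+)>D(t^-)=-\frac{Z'(2t)}{4\pi^2}>0.\qedhere
\]
\end{proof}

{\small
\begin{thebibliography}{CW75}

\bibitem[Be07]{Be07}
C.~Berg. On powers of Stieltjes moment sequences, II. \emph{J. Comput. Appl. Math.}, 199:23--38, 2007. arXiv: math/0412340.

\bibitem[Ber89]{Ber89}
B.~C. Berndt. \emph{Ramanujan's notebooks. Part II}. Springer-Verlag, New York, 1989.

\bibitem[CW75]{CW75}
R.~S. Cahn and J.~A. Wolf. Zeta functions and their asymptotic expansions for compact locally symmetric spaces of negative curvature. \emph{Bull. Amer. Math. Soc.}, 81(6), 1975.

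\bibitem[Ca90]{Ca90}
R.~Camporesi. Harmonic analysis and propagators on homogeneous spaces. \emph{Phys. Rep.}, 196:1--134, 1990.

\bibitem[CY81]{CY81}
J.~Cheeger and S.-T. Yau. A lower bound for the heat kernel. \emph{Comm. Pure Appl. Math.}, 34:465--480, 1981.

\bibitem[CK99]{CK99}
O.~Costin and M.~D. Kruskal. On optimal truncation of divergent series solutions of nonlinear differential systems; Berry smoothing. \emph{Proc. R. Soc. Lond. A}, 455:1931--1956, 1999. arXiv: math/0608410.

\bibitem[Di73]{Di73}
R.~B. Dingle. \emph{Asymptotic expansions: their derivation and interpretation}. Academic Press, London, 1973.

\bibitem[FS09]{FS09}
P.~Flajolet and R.~Sedgewick. \emph{Analytic combinatorics}. Cambridge University Press, Cambridge, 2009.

\bibitem[KS17]{KS17}
A.~Kiro and M.~Sodin. On functions $K$ and $E$ generated by a sequence of moments. \emph{Expo. Math.}, 35, 2017. arXiv: 1608.07147.

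\bibitem[Mu28]{Mu28}
H.~P. Mulholland. An asymptotic expansion for $\sum(2n+1)e^{-\sigma(n+1/2)^2}$. \emph{Proc. Cambridge Philos. Soc.}, 24:280--289, 1928.

\bibitem[Ne16]{Ne16}
G.~Nemes. The resurgence properties of the incomplete gamma function, I. \emph{Anal. Appl.}, 14, 2016. arXiv: 1408.0674.

\bibitem[OS22]{OSra}
C.~O'Sullivan. Ramanujan's approximation to the exponential function and generalizations. arXiv: 2205.08504.

\bibitem[OS23]{OS}
C.~O'Sullivan. Stirling's approximation and a hidden link between two of Ramanujan's approximations. arXiv preprint, August 2022; version of February 9, 2023.

\bibitem[Wa29]{Wa29}
G.~N. Watson. Theorems stated by Ramanujan (V): Approximations connected with $e^x$. \emph{Proc. London Math. Soc. (2)}, 29:293--308, 1929.

\end{thebibliography}
}

\end{document}
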